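\documentclass[11pt]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Decomposing regular graphs of large girth\\ into isomorphic linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kronenberg, Letzter, Pokrovskiy and Yepremyan conjectured that every large connected $d$-regular graph decomposes into $\lceil (d+1)/2\rceil$ isomorphic linear forests, provided that this number divides the number of edges. They proved the case $d=3$, which goes back to a 1987 conjecture of Wormald. We prove their conjecture in every degree for graphs of large girth and for almost all regular graphs. Moreover, the lengths of the paths are bounded in terms of $d$. The proof starts from a uniformly random edge-colouring, repairs it along many well-separated sequences of Kempe chains, and balances it with gadgets whose side effects cancel by symmetry.
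\end{abstract}

\section{Introduction}

An \emph{isomorphic factorisation} of a graph is a partition of its edges into isomorphic subgraphs. For a $d$-regular graph $G$, such a factorisation is easy to find when there are many parts. If $k\ge d+1$ divides $e(G)$, then Vizing's theorem and a standard rebalancing argument give $k$ matchings of equal size (see \cite{EW}). With few parts there is usually no factorisation: Wormald \cite{W84} showed that for $2\le k<d/2$ almost no $d$-regular graph has one.

This paper concerns the range $k>d/2$, where one may hope that the parts can even be \emph{linear forests}, that is, disjoint unions of paths. A forest has fewer edges than vertices, so at least $\lceil (d+1)/2\rceil$ linear forests are needed. The \emph{linear arboricity conjecture} of Akiyama, Exoo and Harary \cite{AEH} says that this many suffice if they are not required to be isomorphic. For cubic graphs of order divisible by $4$, Wormald \cite{W87} conjectured that the two forests can be made isomorphic. Kronenberg, Letzter, Pokrovskiy and Yepremyan \cite{KLPY} proved this for large connected graphs, and Schreib \cite{Sch} later found disconnected counterexamples. The following extension to all degrees was proposed in \cite{KLPY}.

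\begin{conjecture}[Kronenberg, Letzter, Pokrovskiy and Yepremyan]\label{conj}
Let $d\ge3$ and $k=\lceil (d+1)/2\rceil$. If $G$ is a sufficiently large connected $d$-regular graph and $k$ divides $e(G)$, then $G$ decomposes into $k$ isomorphic linear forests.
\end{conjecture}

We prove this, in every degree, for graphs whose short cycles are far apart. A graph is \emph{$g$-tangle-free} if every ball of radius $g$ contains at most one cycle.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there are $g$ and $L_0$ such that the following holds. Let $G$ be a $g$-tangle-free $d$-regular graph, and let $k>d/2$ be a divisor of $e(G)$. Then $G$ decomposes into $k$ isomorphic linear forests, all of whose paths have length at most $L_0$.
\end{theorem}

Both conditions on $k$ are necessary, and $G$ need not be connected. Graphs of girth greater than $2g+1$ are $g$-tangle-free. So is the random $d$-regular graph, with probability tending to $1$, as it is unlikely to contain any fixed graph with more edges than vertices (see \cite{W99}).

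\begin{corollary}\label{cor}
For every $d\ge3$, Conjecture~\ref{conj} holds for all $d$-regular graphs of sufficiently large girth, and for almost all $d$-regular graphs.
\end{corollary}

We know of no earlier result in the literature that gives either statement for any $d\ge4$. Without the isomorphism requirement, they correspond to theorems of Alon \cite{Alon} on large girth and of McDiarmid and Reed \cite{MR} on random regular graphs. Linear forests with short paths were studied by Thomassen \cite{Tho} for cubic graphs, and by Alon, Teague and Wormald \cite{ATW} in higher degrees. Whether short paths can be combined with isomorphism was asked, for cubic graphs, in \cite{KLPY}. For arbitrary $n$-vertex $d$-regular graphs, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDG} showed that $d/2+O(\log n)$ linear forests suffice, and a recent preprint \cite{LAC} proves the linear arboricity conjecture for all sufficiently large $d$. These results do not provide isomorphic forests, and we do not use them.

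We do not settle Conjecture~\ref{conj} for graphs with short cycles close together. In that generality it would imply the linear arboricity conjecture for large connected regular graphs of every degree.

\section{Notation}

Graphs are finite and simple, and balls are induced subgraphs. The \emph{length} of a path is its number of edges. Since $k\ge d+1$ is covered by Vizing's theorem, we fix $d\ge3$ and $d/2<k\le d$, and put $q=2k\ge d+1$. Constants in $O(\cdot)$ depend only on $d$. Throughout, $G$ is a $g$-tangle-free $d$-regular graph on $n$ vertices, and $g$ is large in terms of all other parameters.

A \emph{colouring} is a proper edge-colouring with colours from $[q]$. One exists by Vizing's theorem, and every vertex misses some colour. For $a\in[k]$, \emph{class $a$} consists of the colours $2a-1$ and $2a$, and $F_a(\varphi)$ is the spanning subgraph formed by the edges of this class under a colouring $\varphi$. We call $\varphi$ \emph{linear} if every $F_a(\varphi)$ is a linear forest. An isolated vertex counts as a path, and is its own end.

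A \emph{Kempe chain} is a non-trivial component of the subgraph formed by two colours. It is \emph{$\ell$-bad} if it is a cycle or has more than $\ell$ edges. We write $N_\ell(\varphi)$ for the number of edges that lie in an $\ell$-bad chain.

We use the following two facts repeatedly.

\begin{observation}\label{obs}
Distinct cycles of length at most $g/2$ in $G$ are at distance more than $g/2$, and there are at most $4n/g$ such cycles. Moreover $n>g$, and for fixed $s$ the proportion of vertices whose ball of radius $s$ is not a tree tends to $0$ as $g\to\infty$.
\end{observation}

\begin{proof}
Two such cycles at distance at most $g/2$ would lie in one ball of radius $g$. Every component has more than one cycle, so a ball of radius $j\le g$ is not a whole component and has more than $j$ vertices. Taking a ball of radius $\lfloor g/4\rfloor$ around one vertex of each cycle gives the bound $4n/g$. Finally, a ball of radius $s$ that is not a tree contains a cycle of length at most $2s+1$.
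\end{proof}

\begin{lemma}[Local lemma, see \cite{AS}]\label{lem:LLL}
Consider finitely many events, each determined by two members of a family of independent random variables. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/8$. Then with positive probability none of the events occurs.
\end{lemma}

This is the general form of the local lemma, with weight $2\Pr(A)$ assigned to each event $A$.

\section{Proof overview}

As in \cite{KLPY} and in the earlier work of Das, Pokrovskiy and Sudakov \cite{DPS} on Ando's conjecture, we first find an almost balanced colouring and then correct it with gadgets. The cubic argument in \cite{KLPY} rests on Thomassen's theorem and on recolouring single edges. Neither is available with more than two forests, so the individual steps here are different.

\subsection{The approximate result}

In Section~\ref{sec:approx} we find a colouring of $G$ that looks locally like a uniformly random colouring of the $d$-regular tree. In the tree, the lengths of Kempe chains have exponential tails because $q>d$. Hence the proportion of edges in $\ell$-bad chains is exponentially small in $\ell$, and the $k$ classes agree up to an error of the same size.

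\subsection{From approximate to exact result}

Next we remove \emph{all} cycles and long paths, one class at a time (Sections~\ref{sec:clean} and~\ref{sec:route}). We delete a sparse set of edges from the current class and insert each of them elsewhere by shifting colours along a Kempe chain. If the chain is long, we stop part of the way along it and continue with another chain. There are many places to stop, while only boundedly many chains pass through any one place. This observation comes from work on multi-step Vizing chains by Greb\'ik and Pikhurko \cite{GP}, Bernshteyn \cite{Ber} and Christiansen \cite{Chr}. Our additional difficulty is that the shifts must not create long paths in the classes already treated. We therefore need all the shifts to stay apart from each other, however long they are. This is achieved by a routing lemma.

Finally, we balance the numbers of paths of each length (Sections~\ref{sec:exact} and~\ref{sec:gadget}). Gadgets are inserted only at this point. Inserting one changes nearby paths in a way that we do not control. So we perform the same insertion at $k$ places whose colourings differ by cyclic shifts of the classes, and the side effects are then the same in every class. The costs of all these steps are polynomial in $\ell$, while the error to be corrected is exponentially small.

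\section{Proof of the approximate version}\label{sec:approx}

Let $T_r$ be the rooted tree of depth $r$ in which every vertex at depth less than $r$ has degree $d$, and let $\cC_r$ be the set of its colourings. An \emph{embedding} is an isomorphism $\iota$ from $T_r$ onto the ball of radius $r$ in $G$ around the image of the root. A colouring of $G$ pulls back along $\iota$ to a member of $\cC_r$, the \emph{pattern} of $\iota$. If $\iota$ is a uniformly random embedding, then
\begin{equation}\label{eq:spread}
\Pr(\iota(x)=y)\le 2/n\qquad\text{for all }x\in V(T_r),\ y\in V(G).
\end{equation}
Indeed, the image of the root is uniform on a set of at least $n/2$ vertices, by Observation~\ref{obs}. Given this image, $\iota(x)$ is the end of a uniformly random non-backtracking walk of fixed length. In a regular graph such a walk preserves the uniform distribution.

\begin{definition}
A colouring of $G$ is \emph{$(r,\eps)$-typical} if each $\pi\in\cC_r$ is the pattern of a proportion $(1\pm\eps)/|\cC_r|$ of all embeddings.
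\end{definition}

\begin{lemma}\label{lem:typical}
If $g$ is large in terms of $r$ and $\eps>0$, then $G$ has an $(r,\eps)$-typical colouring.
\end{lemma}

\begin{proof}
Given a non-leaf vertex $x$ of $T_r$ and two colours, define a \emph{move} on $\cC_r$ as follows. If exactly one of the two colours appears at $x$, and it is not on the edge to the parent of $x$, swap the two colours on their Kempe chain ending at $x$. Otherwise do nothing. Every move is an involution.

Any $\pi\in\cC_r$ can be turned into any $\pi'\in\cC_r$ by moves. To see this, process the vertices in order of depth. A move at $x$ changes only edges below $x$, and one move can give an edge from $x$ to a child any colour missing at $x$. Some colour is always missing. So we can give these edges their colours in $\pi'$ one at a time, first recolouring the edge that holds the required colour if necessary.

Choose a colouring $\varphi$ of $G$ and two embeddings $\iota,\iota'$ uniformly and independently, and let $\nu$ be the joint distribution of the two patterns. Fix a move $\mu$ at a vertex $x$. If its condition holds for the pattern of $\iota$, swap the two colours on the whole Kempe chain of $G$ ending at $\iota(x)$. For fixed $\iota$ this is an involution on the colourings of $G$, so it preserves the distribution of $(\varphi,\iota,\iota')$.

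Suppose that the chain has at most $M$ edges, and that the ball of radius $r+M$ around the root of $\iota$ is a tree disjoint from the image of $\iota'$. Then the operation applies $\mu$ to the first pattern and fixes the second. In any colouring, at most $q^2n/M$ vertices are ends of Kempe chains with more than $M$ edges. By \eqref{eq:spread} and Observation~\ref{obs}, our supposition therefore fails with probability at most $\eta:=3q^2/M$, once $g$ is large. Thus $|\nu(\mu\pi,\pi')-\nu(\pi,\pi')|\le\eta$ for all $\pi,\pi'$, and the same holds in the second coordinate.

Any two patterns are joined by fewer than $|\cC_r|$ moves, so every value of $\nu$ is within $2|\cC_r|\eta$ of $|\cC_r|^{-2}$. Let $f_\pi$ be the proportion of embeddings with pattern $\pi$ under $\varphi$. Then
\[
\Ex\sum_\pi\Big(f_\pi-\frac1{|\cC_r|}\Big)^2=\sum_\pi\nu(\pi,\pi)-\frac1{|\cC_r|}\le 2|\cC_r|^2\eta .
\]
For large $M$ this is at most $(\eps/|\cC_r|)^2$, so some $\varphi$ is $(r,\eps)$-typical.
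\end{proof}

Put $\theta=(d-1)/(q-1)<1$.

\begin{lemma}\label{lem:approx}
Let $r>\ell\ge2$, let $g$ be large, and let $\varphi$ be $(r,\theta^\ell)$-typical. Then $N_\ell(\varphi)=O(\ell\theta^\ell n)$. Moreover, for each $t\le\ell$, the numbers of components that are paths of length $t$ in any two of the graphs $F_a(\varphi)$ differ by $O(\theta^\ell n)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs}, all but $\theta^\ell n$ vertices are roots of embeddings, and at most $\theta^\ell n$ edges lie on cycles of length at most $\ell$. In $T_r$ there are $d(d-1)^{\ell-1}$ paths of length $\ell$ starting at the root. Under a uniformly random colouring, each uses only two colours with probability $(q-1)^{2-\ell}$. Hence $G$ has $O(\theta^\ell n)$ two-coloured paths of length $\ell$. Every edge of an $\ell$-bad chain lies on such a path or on a cycle of length at most $\ell$, which gives the first statement.

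The pattern of an embedding determines whether its root lies in a component of $F_a(\varphi)$ that is a path of length $t$. By symmetry, the number of patterns for which it does is independent of $a$. This gives the second statement.
\end{proof}

\section{Exact solution: proof of the main theorem}\label{sec:exact}

We now state the two lemmas that turn the approximate result into an exact one. The first is proved in Sections~\ref{sec:clean} and~\ref{sec:route}.

\begin{lemma}\label{lem:clean}
There is a positive integer $C=C(d)$ such that the following holds when $\ell$ is large and $g$ is large in terms of $\ell$. Every colouring $\varphi$ of $G$ can be changed on at most $\ell^C N_\ell(\varphi)$ edges into a linear colouring $\psi$ in which every path of every $F_a(\psi)$ has at most $\ell^C$ vertices.
\end{lemma}

For a linear colouring $\psi$, let $x_a(\psi)$ be the vector whose $j$th coordinate is the number of components of $F_a(\psi)$ with $j$ vertices. Write $P_j$ for the $j$th unit vector, and put
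\[
\delta(i,j)=P_i+P_j-P_{i+j}.
\]
This vector records the effect of cutting one path in two. Let $\rho=2$ if $d=q-1$, and $\rho=1$ otherwise. Every component of every $F_a(\psi)$ has at least $\rho$ vertices, since for $d=q-1$ each vertex misses only one colour. The second lemma is proved in Section~\ref{sec:gadget}.

\begin{lemma}\label{lem:gadget}
Let $L\ge\ell$ be large, let $g$ be large in terms of $L$, and let $\varphi$ be $(4L,1/2)$-typical. Let $\psi$ be a linear colouring that differs from $\varphi$ on at most $n/L^5-N_\ell(\varphi)$ edges. Let $a,b\in[k]$ be distinct, let $\rho\le i,j\le L$, and let $\sigma\in\{1,-1\}$. Then $\psi$ can be changed on $O(L^2)$ edges into a linear colouring $\psi'$ such that all new components have length at most $8L$ and, for some vector $w$ not depending on $c$,
\[
x_c(\psi')-x_c(\psi)=
\begin{cases}
w+\sigma\delta(i,j)&\text{if }c=a,\\
w-\sigma\delta(2,2)&\text{if }c=b,\\
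w&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemmas~\ref{lem:clean} and~\ref{lem:gadget}]
Choose $\ell$ large, put $L=\ell^C$, and then choose $g$ large. Let $\varphi$ be a $(4L,\theta^\ell)$-typical colouring, and let $\psi$ be the linear colouring given by Lemma~\ref{lem:clean}. By Lemma~\ref{lem:approx}, they differ on $O(L^2\theta^\ell n)$ edges. Deleting or inserting an edge changes the component counts of a class by at most three in total. So Lemma~\ref{lem:approx} also shows that the vectors $y_a=x_a(\psi)-x_1(\psi)$ satisfy
\begin{equation}\label{eq:error}
\|y_a\|_1=O(L^2\theta^\ell n).
\end{equation}
They are supported on $[\rho,L]$. We make them all zero by $O(L^3\theta^\ell n)$ applications of Lemma~\ref{lem:gadget}. These change $O(L^5\theta^\ell n)$ edges altogether. As $L^{10}\theta^\ell\to0$ when $\ell\to\infty$, the hypothesis of that lemma holds throughout. Note that the vectors $w$ have no effect on the $y_a$.

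We first equalise the numbers of edges. A spanning forest with $m$ components has $n-m$ edges. The total number of edges is fixed, so each $w$ has coordinate sum zero. An application with $i=j=2$ and $\sigma=1$ therefore lowers $e(F_a)$ by one, raises $e(F_b)$ by one, and preserves the other sizes. Since $k$ divides $e(G)$, all sizes become equal after $O(L^2\theta^\ell n)$ applications. The $y_a$ are still supported on $[\rho,L]$ and satisfy \eqref{eq:error}.

Now fix $a\ne1$ and write $y=y_a$. Classes $a$ and $1$ have equally many vertices and equally many components, so
\[
\sum_j j\,y(j)=0\qquad\text{and}\qquad\sum_j y(j)=0.
\]
We claim that $-y$ is a sum of $O(L\|y\|_1)$ vectors $\pm\delta(i,j)$ with $\rho\le i,j\le L$. If $\rho=1$, adding vectors $\delta(i,1)$ reduces each $P_j$ to $jP_1$, and by the first equation this reduces $y$ to zero. If $\rho=2$, adding vectors $\delta(i,2)$ reduces each $P_j$ to a sum of copies of $P_2$ and at most one $P_3$. By the first equation, this reduces $y$ to an integer multiple of
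\[
3P_2-2P_3=\delta(2,2)+\delta(4,2)-\delta(3,3),
\]
with coefficient at most $\|y\|_1$ in absolute value. This proves the claim.

Every $\delta(i,j)$ has coordinate sum one, so by the second equation the two signs occur equally often in our sum. Apply Lemma~\ref{lem:gadget} once for each term, with $b=1$. The contributions $\mp\delta(2,2)$ to class $1$ cancel. Thus $y_a$ becomes zero and the other differences end unchanged. After doing this for every $a\ne1$, the $k$ forests are isomorphic and their paths have length at most $8L$.
\end{proof}

\section{Inserting gadgets (Lemma~\ref{lem:gadget})}\label{sec:gadget}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Put $r=4L$. We describe the gadget in $T_r$ first, and then transfer it to $G$.

\medskip\noindent\textbf{The gadget.}
Let $u$ be the root and $v$ one of its children. Choose a subtree $S$ consisting of the edge $uv$, a path $A_u$ on $i$ vertices starting at $u$, a path $A_v$ on $j$ vertices starting at $v$, and two edges $uu'$ and $vv'$. These five parts are to be edge-disjoint, which is possible as $d\ge3$. Call an edge \emph{pendant} if it has exactly one end in $S$.

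Colour $A_u$ and $A_v$ alternately with $2a$ and $2a-1$, starting with $2a$ at $u$ and at $v$. Give $uu'$ and $vv'$ colour $2b$. Colour the pendant edges properly, avoiding class $a$ at the vertices of $A_u\cup A_v$, and avoiding class $b$ at $u,v,u',v'$. There are enough colours for this. At $u$ we have $q-4$ colours for $d-3$ pendant edges if $i\ge2$, or for $d-2$ pendant edges if $i=1$, in which case $d\le q-2$. The same holds at $v$. At the other vertices of $S$ we have $q-2$ colours for at most $d-1$ pendant edges.

The edge $uv$ can now take either colour $2a-1$ or colour $2b-1$. Changing it from the first to the second adds $\delta(i,j)$ to the counts of class $a$ and $-\delta(2,2)$ to those of class $b$.

Given $\pi\in\cC_r$, define $\pi^a,\pi^b\in\cC_r$ as follows. Colour $S$ and the pendant edges as above, with $uv$ in class $a$ or $b$ respectively. Whenever a pendant edge $xy$, with $y\notin S$, changes from colour $\alpha$ to colour $\beta\neq\alpha$, swap these colours on the maximal path from $y$ that is coloured $\beta,\alpha,\beta,\dots$ in $\pi$. These paths lie in different components of $T_r-V(S)$, so $\pi^a$ and $\pi^b$ are proper. Let $U$ be the set of vertices of $S$, of the pendant edges and of the swapped paths. Every changed edge has both ends in $U$.

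\medskip\noindent\textbf{Clean embeddings.}
Let $Z$ be the set of edges of $G$ that lie in an $\ell$-bad chain of $\varphi$ or on which $\psi$ and $\varphi$ differ. Then $|Z|\le n/L^5$. A \emph{hop} goes from a vertex of $G$ to any vertex on a common Kempe chain of $\varphi$ that is not $\ell$-bad. Call an embedding $\iota$ \emph{clean} if no end of an edge of $Z$ can be reached from $\iota(S)$ in at most three hops. Hops are reversible, and each vertex has $O(\ell)$ of them. So by \eqref{eq:spread}, the proportion of embeddings that are not clean is
\begin{equation}\label{eq:clean}
O(L\ell^3|Z|/n)=O(1/L)<\frac1{4k}.
\end{equation}

Let $\tau$ add $2$ to every colour modulo $q$, thereby shifting the classes cyclically. Suppose that $\iota$ is clean and has pattern $\tau^t\pi$ under $\varphi$. One hop from $\iota(S)$ reaches the ends of the pendant edges, and a second reaches all of $\iota(U)$. A third reaches every vertex of every component of a graph $F_c(\varphi)$ that meets $\iota(U)$. These vertices are at depth at most $L+1+2\ell<r$, and $\psi$ agrees with $\varphi$ on all edges incident with them.

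We may therefore make in $\psi$ the changes that take $\tau^t\pi$ to $\tau^t\pi^a$, or to $\tau^t\pi^b$. The result is proper. The components destroyed or created lie in the image of $\iota$ and are exactly those destroyed or created in $T_r$. In particular, the new components are paths of length at most $2r=8L$.

\medskip\noindent\textbf{Cancelling the side effects.}
Call a pattern \emph{available} if at least half of its embeddings are clean. By \eqref{eq:clean} and typicality, fewer than $|\cC_r|/k$ patterns are unavailable. The orbits of $\tau$ on $\cC_r$ have size $k$, so for some $\pi$ all of $\pi,\tau\pi,\dots,\tau^{k-1}\pi$ are available. The clean embeddings of an available pattern have at least $n/(8|\cC_r|)$ different roots, and $n>g$ is large. Hence there are clean embeddings $\iota_0,\dots,\iota_{k-1}$ with disjoint images such that $\iota_t$ has pattern $\tau^t\pi$.

If $\sigma=1$, change $\tau^t\pi$ to $\tau^t\pi^a$ at $\iota_t$ for every $t$. Over the $k$ embeddings, each class plays each role once, so the counts of all classes change by the same vector $w$. Then move the edge $\iota_0(uv)$ from class $a$ to class $b$. If $\sigma=-1$, use $\pi^b$ in place of $\pi^a$, and move $\iota_0(uv)$ from class $b$ to class $a$.
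\end{proof}

\section{Removing cycles and long paths (Lemma~\ref{lem:clean})}\label{sec:clean}

We need the following routing lemma, whose proof is postponed to Section~\ref{sec:route}. The digraph $D$ will describe how a shift of colours may continue, and the graph $\Gamma$ will describe which parts of shifts interfere. A \emph{sink} is a vertex of out-degree zero.

\begin{lemma}\label{lem:route}
Let $\ell$ be large in terms of $K$. Let $\Gamma$ be a finite graph of maximum degree less than $\ell^3$. Let $D$ be a digraph on $V(\Gamma)$ whose arcs join vertices adjacent in $\Gamma$, whose in-degrees are at most $K$, and whose out-degrees are all $0$ or $\ell$. Let $S$ be a set of vertices at pairwise distance more than $10^4$ in $\Gamma$. Then for each $s\in S$ there is a directed walk $x^s_0x^s_1\dots$ from $s$ to a sink, such that whenever $x^s_i$ and $x^{s'}_j$ are equal or adjacent in $\Gamma$, we have $s=s'$ and $|i-j|\le10$.
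\end{lemma}

We call these walks \emph{routes}. The next lemma treats one class while protecting the earlier ones.

\begin{lemma}\label{lem:stage}
Let $\ell$ be large, let $\ell'=\ell^{30002}$, let $g$ be large, and let $z\in[k]$. Let $\varphi$ be a colouring such that, for each $a<z$, the components of $F_a(\varphi)$ are paths of length at most $\ell$. Then $\varphi$ can be changed on at most $\ell'N_\ell(\varphi)$ edges into a colouring $\varphi'$ such that, for each $a\le z$, the components of $F_a(\varphi')$ are paths of length at most $\ell'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:clean} using Lemma~\ref{lem:stage}]
In Lemma~\ref{lem:stage}, an edge of an $\ell'$-bad chain of $\varphi'$ lies on a two-coloured path of length $\ell'+1$ or a two-coloured cycle of length at most $\ell'+1$. Either this path or cycle contains a changed edge, or it was already part of an $\ell$-bad chain of $\varphi$. Each changed edge accounts for $O(\ell')$ edges of the first kind, so $N_{\ell'}(\varphi')=O(\ell'^2N_\ell(\varphi))$. Apply Lemma~\ref{lem:stage} for $z=1,\dots,k$, replacing $\ell$ by $\ell'$ each time. As $k\le d$, the final length bound and all the factors that arise are at most a fixed power of the original $\ell$.
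\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Write $F_a=F_a(\varphi)$, $N=N_\ell(\varphi)$ and $B=\ell^{30001}$. A vertex $v$ is \emph{free} if it misses a colour outside class $z$, and in that case we fix such a colour $m(v)$. A vertex that is not free misses a colour of class $z$, so it is an end of a path component of $F_z$. An edge of $F_z$ is \emph{inner} if both its ends have degree two in $F_z$. Both ends of an inner edge are free. A \emph{link} is an edge joining ends of two different path components of $F_z$.

\medskip\noindent\textbf{Defining $D$.}
A \emph{node} is an oriented edge $x=(u,v)$ such that $u$ is free and $uv$ is either inner or outside $F_z$. Put $\gamma=m(u)$. Put $\beta=m(v)$ if $uv$ is inner, and $\beta=\varphi(uv)$ otherwise. Consider the walk that starts with $uv$ and continues from $v$ along edges coloured $\gamma,\beta,\gamma,\dots$ for as long as possible. If $uv\notin F_z$, this walk is a Kempe chain with end $u$. If $uv$ is inner, the part after $uv$ is empty or is a Kempe chain with end $v$.

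Let $W(x)$ be this walk, truncated after its first link or after $3\ell+1$ edges, whichever comes first. If $W(x)$ ends with a link or is the whole walk, make $x$ a sink. Otherwise $W(x)$ has no link, and its last $3\ell$ edges form a path outside $F_z$. Among any three consecutive vertices of this path one is free, since otherwise all three would be ends of the same path of $F_z$. So at least $\ell$ of these edges, oriented along the path, are nodes. Make $\ell$ of them the out-neighbours of $x$.

For each cycle of length at most $40\ell$ that is not contained in $F_z$, add to $D$ an isolated vertex $x$, called a \emph{guard}, and let $W(x)$ be that cycle.

Every vertex $y$ of $G$ lies in $W(x)$ for at most $K:=3q^3$ vertices $x$ of $D$. Indeed, at most one such $x$ is a guard, by Observation~\ref{obs}. If $x=(u,v)$ is a node, then $u$ or $v$ is either $y$ or an end of a Kempe chain through $y$, which leaves at most $2d(q^2+1)$ choices. In particular, $D$ has in-degrees at most $K$.

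\medskip\noindent\textbf{Defining $\Gamma$.}
Call two vertices of $G$ \emph{related} if they are equal, or lie in the same component of $F_a$ for some $a<z$, or are the ends of a path component of $F_z$ of length at most $2B$. Join distinct $x,x'\in V(D)$ in $\Gamma$ if a vertex of $W(x)$ is related to a vertex of $W(x')$. The maximum degree of $\Gamma$ is $O(\ell^2)<\ell^3$, and every arc of $D$ joins adjacent vertices of $\Gamma$.

\medskip\noindent\textbf{Choosing the edges to remove from $F_z$.}
Let $S_0$ consist of all guards, and one node on each cycle of $F_z$ of length at most $2B$. In each component of $F_z$ with more than $2B$ edges, take a maximal family of edge-disjoint paths, each consisting of $B$ inner edges. Call these paths \emph{blocks}, and orient them so that their edges are nodes.

If $x$ and $x'$ are within distance $10^4$ in $\Gamma$, then $W(x)$ and $W(x')$ are within distance $O(B)$ in $G$. So by Observation~\ref{obs}, the members of $S_0$ are more than $10^4$ apart in $\Gamma$, and each block is within distance $10^4$ of at most one of them. Discard the nodes within distance $10^4$ of $S_0$. Each block loses at most $\ell^{30000}\le B/2$ nodes.

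Choose one remaining node from each block, uniformly and independently. For a given block, the expected number of other chosen nodes within distance $10^4$ of its own is at most $\ell^{30000}\cdot2/B\le1/8$. By Lemma~\ref{lem:LLL}, there is a choice with no two nodes this close. Let $S$ consist of these nodes and $S_0$, and apply Lemma~\ref{lem:route}.

\medskip\noindent\textbf{From routes to paths.}
Each route $x_0\dots x_t$ that starts at a node gives a walk $Q$ in $G$. Follow $W(x_0)$ until the edge $x_1$, which is the first edge of $W(x_1)$. Then follow $W(x_1)$ until $x_2$, and so on, ending with all of $W(x_t)$. Any two consecutive edges of $Q$ are consecutive in some $W(x_i)$, so $Q$ is non-backtracking. Only its first edge lies in $F_z$. Let $\mathcal Q$ be the family of these walks.

\begin{claim}\label{cl:paths}
The members of $\mathcal Q$ are vertex-disjoint paths. For $a<z$, every path in $F_a$ whose ends both lie on members of $\mathcal Q$ is a subpath of one of them.
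\end{claim}

\begin{proof}
Take two positions on members of $\mathcal Q$ whose vertices are joined by a path $P$ that is either a single vertex or contained in some $F_a$ with $a<z$. The nodes that contribute these positions are equal or adjacent in $\Gamma$. So they lie on one route, at most ten steps apart, and the positions are joined by a subwalk $Q'$ of length at most $11(3\ell+1)$. Both assertions follow if we show that $Q'=P$.

If not, $P$ and $Q'$ are different non-backtracking walks with the same ends, so their union contains a cycle. This cycle has length at most $40\ell$, meets $Q'$, and has at most one edge in $F_z$. It therefore has a guard, which is adjacent in $\Gamma$ to a node of our route. But the guard forms a different route, a contradiction.
\end{proof}

\noindent\textbf{Defining $\varphi'$.}
Let $Q\in\mathcal Q$ have edges $e_0,\dots,e_s$, where $e_i=w_iw_{i+1}$, and let $x_t$ be the last node of its route. For $i<s$, give $e_i$ the old colour of $e_{i+1}$. If $e_s$ is a link, put it in class $z$, leaving its colour undecided for now. Otherwise give $e_s$ the colour that the next edge of $W(x_t)$ would have had. This colour is missing at $w_{s+1}$.

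The colours outside class $z$ remain proper. Indeed, by the definition of the walks $W(x)$, a new colour of $e_i$ outside class $z$ was either missing at $w_i$ or was the old colour of $e_{i-1}$. For $i\ge1$, the new colour of $e_{i-1}$ is the old colour of $e_i$. These two new colours differ from each other and from the colours of all other edges at $w_i$.

Consider class $z$. Removing the edges $e_0$ breaks $F_z$ into paths of length less than $3B$, by the choice of $S_0$ and the maximality of the families of blocks. The added links are vertex-disjoint. None of these paths contains two ends of added links. Such a path would be a whole component of $F_z$, of length at most $2B$. Its ends would lie on different links, by the definition of a link, and then the last nodes of two routes would be adjacent in $\Gamma$. Thus the new components of class $z$ are paths of length at most $6B$. Recolour those that contain an added link alternately with $2z-1$ and $2z$. This completes the definition of $\varphi'$.

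Now let $a<z$, and let $P$ be a component of $F_a(\varphi')$. Its edges outside $\bigcup\mathcal Q$ belong to $F_a$. By Claim~\ref{cl:paths}, no non-trivial path of such edges has both ends on members of $\mathcal Q$. As both $F_a$ and $\bigcup\mathcal Q$ are forests, $P$ is not a cycle. Moreover, $P$ consists of at most two paths of $F_a$ and at most one subpath $e_i\dots e_j$ of a member of $\mathcal Q$. The edges $e_{i+1},\dots,e_j$ were in class $a$ before the shift, so $j-i\le\ell$. Hence $P$ has length at most $3\ell+1$.

It remains to count the changes. If a node $(u,v)$ is not a sink, then $v$ lies on an $\ell$-bad chain, so there are at most $2dN$ such nodes. The first edge of each member of $\mathcal Q$ lies in an $\ell$-bad chain, so $|\mathcal Q|\le N$. Each route has just one sink. Therefore at most $(2d+1)N(3\ell+1)+6BN\le\ell'N$ edges change colour.
\end{proof}

\section{Finding separated routes (Lemma~\ref{lem:route})}\label{sec:route}

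The routes may have to be arbitrarily long, so we cannot simply choose them at random and apply the local lemma once. We build them in rounds, doubling the required distance between their last vertices in each round. A potential function keeps each walk away from its own past and from the parts built in earlier rounds.

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Distances are measured in $\Gamma$. Let $B_u(x)$ be the set of vertices within distance $u$ of $x$, so that $|B_u(x)|\le\ell^{3u}$. Assume that $4K\le\sqrt\ell$. Let $p_u(x,X)$ be $\ell^{-u}$ times the number of directed walks of length $u$ from $x$ to a set $X$. At most $K^u$ directed walks of length $u$ end at any given vertex, so
\begin{equation}\label{eq:p}
4^up_u(x,X)\le\ell^{-u/2}\,|X\cap B_u(x)|.
\end{equation}
If $x$ is not a sink, then the average of $p_u(y,X)$ over its out-neighbours $y$ is $p_{u+1}(x,X)$.

For $j\ge0$ put
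\[
h_j=10\cdot2^j,\qquad R_j=1000h_j,\qquad M_j=15R_j.
\]
The \emph{head} of a walk is its last vertex. Initially every $s\in S$ forms an \emph{active} walk of length zero. The heads are more than $R_0=10^4$ apart. In round $j$, we extend each active walk until it has made $M_j$ further steps or is at a sink. The part from the old head to the new head, inclusive, is its \emph{piece} in this round. The walk stays active if its new head is not a sink. We will ensure the following.
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} Pieces of different walks in round $j$ are more than $3h_j$ apart.
\item\label{R2} The heads of the walks still active after round $j$ are more than $R_{j+1}$ apart.
\end{enumerate}
Suppose that the rounds before round $j$ have been completed.

\medskip\noindent\textbf{Safe walks.}
For $s\in S$ and $i<j$, let $X^s_i$ be the set of vertices within distance one of a round-$i$ piece of a walk other than the one from $s$. For a walk $w=x_0\dots x_t$ from $s$, define
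\[
\Psi_j(w)=\sum_{i<j}\ \sum_{u=0}^{h_i}4^up_u(x_t,X^s_i)
\;+\;\sum_{b=0}^t\ \sum_{\substack{u\ge0\\ t+u>b+10}}4^up_u\big(x_t,B_1(x_b)\big).
\]
Call $w$ \emph{safe} if $\Psi_j(w)<1$. The terms with $u=0$ show that a safe walk satisfies
\begin{equation}\label{eq:safe}
x_t\notin X^s_i\ \text{ for all } i<j,\qquad x_t\notin B_1(x_b)\ \text{ for all } b<t-10.
\end{equation}
By \eqref{eq:p}, the terms with $b=t$ contribute at most $\sum_{u>10}\ell^{3-u/2}\le1/8$. In particular, the initial walks are safe. We will keep every active walk safe after every step. Passing to the next round does no harm: by \ref{R1}, the head of a walk $w$ at the end of round $j$ is more than $h_j$ away from $X^s_j$, so $\Psi_{j+1}(w)=\Psi_j(w)$.

\begin{claim}\label{cl:safe}
A safe walk whose head is not a sink has at least $\ell/2$ safe extensions by one step.
\end{claim}

\begin{proof}
Let $w$ have head $x_t$, and let $y$ be a uniformly random out-neighbour of $x_t$. Averaging over $y$ replaces $p_u(y,\cdot)$ by $p_{u+1}(x_t,\cdot)$ in every term of $\Psi_j(wy)$, except for the new terms with $b=t+1$. Hence
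\[
\Ex\,\Psi_j(wy)\le\frac14\Psi_j(w)+\frac18+\sum_{i<j}4^{h_i}p_{h_i+1}(x_t,X^s_i).
\]
By \ref{R1}, at most one round-$i$ piece comes within distance $h_i+2$ of $x_t$. So by \eqref{eq:p} the last sum is at most $\sum_{i\ge0}(M_i+1)\ell^{3-(h_i+1)/2}\le1/8$. The expectation is thus at most $1/2$, and the claim follows from Markov's inequality.
\end{proof}

\noindent\textbf{Carrying out round $j$.}
Write $h,R,M$ for $h_j,R_j,M_j$. Extend the active walks independently, choosing each step uniformly among the safe extensions. By Claim~\ref{cl:safe}, whatever its history, a walk follows any prescribed sequence of $u$ further steps with probability at most $(2/\ell)^u$. At most $K^u$ directed walks of length $u$ end at a given vertex $y$, and $(2K/\ell)^u\le\ell^{-u/2}$. This has two consequences, the second because the old heads are distinct.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{row} Given its history, a walk is at $y$ after $u$ further steps with probability at most $\ell^{-u/2}$.
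\item\label{col} The expected number of pieces that are at $y$ after exactly $u$ steps is at most $\ell^{-u/2}$.
\end{enumerate}

For each pair of active walks, consider the event that they violate \ref{R1} or \ref{R2}. Fix an active walk $w$. We bound the expected number of walks $w'$ for which this event occurs, in three cases.
\begin{itemize}
\item \emph{The pair violates \ref{R2}.} Both pieces then have $M$ steps. Condition on the piece of $w$, and apply \ref{col} to the vertices within distance $2R$ of its head. The expected number is at most $\ell^{6R-M/2}$.

\item \emph{After some $u\ge R/4$ steps, the piece of $w'$ is within distance $3h$ of the piece of $w$.} Condition on the piece of $w$ and use \ref{col} again. The expected number is at most $2(M+1)\ell^{9h-R/8}$.

\item \emph{After some $t$ steps, the piece of $w$ is within distance $3h$ of the initial $R/4$ steps of the piece of $w'$.} The old heads are more than $R$ apart, so $t\ge R/8$. Fix $t$. Condition on all other pieces and on the first $t-R/8$ steps of the piece of $w$, which end at $x$, say. The old head of $w'$ must be within distance $R/8+3h+R/4\le R/2$ of $x$, so at most one $w'$ is possible. Apply \ref{row} to the vertices within distance $3h$ of its piece, and sum over $t$. The expected number is at most $(M+1)^2\ell^{9h-R/16}$.
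\end{itemize}
Since $R=1000h$ and $M=15R$, these three bounds sum to at most $1/8$ for large $\ell$, uniformly in $j$. By Lemma~\ref{lem:LLL}, some choice of pieces satisfies \ref{R1} and \ref{R2}. This completes round $j$.

By \eqref{eq:safe}, vertices more than ten steps apart on one walk are neither equal nor adjacent. As $\Gamma$ is finite, every walk therefore reaches a sink after finitely many rounds. Finally, take vertices on two different walks, regarding the starting vertices as added in round $0$. If they were added in the same round, they are neither equal nor adjacent by \ref{R1}. Otherwise the same follows from \eqref{eq:safe}, applied when the later one was added.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines, for a regular graph of large girth, exactly which numbers of isomorphic linear forests it decomposes into. Regularity cannot simply be replaced by a bound on the maximum degree. Suppose that one vertex has degree between $1$ and $k-1$, and all others have degree $2k-1$. In a decomposition into $k$ linear forests, the exceptional vertex is isolated in some forests but not in all, and no other vertex is isolated in any of them. So the forests are not all isomorphic.

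The assumption on short cycles enters in three places. It allows Kempe swaps to generate the uniform distribution on a ball in Lemma~\ref{lem:typical}. It makes the swapped paths disjoint in Lemma~\ref{lem:gadget}. Most importantly, it prevents a shift from closing a cycle in an earlier class in Claim~\ref{cl:paths}. The routing lemma and the counting argument in Section~\ref{sec:exact} do not use it, and may be useful for the full conjecture.

\section{Open problems}

The main remaining problem is Conjecture~\ref{conj} for graphs with many short cycles. Our value of $g$ grows very quickly with $d$, and a natural intermediate step would be to remove this dependence.

\begin{problem}
Is there an absolute constant $g$ such that Conjecture~\ref{conj} holds, in every degree, for graphs of girth at least $g$?
\end{problem}

When $k=\lceil(d+1)/2\rceil$, the average length of a path in the decomposition is of order $d$. Our bound $L_0$ is far larger.

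\begin{problem}
Can one take $L_0=O(d)$ in Theorem~\ref{thm:main}?
\end{problem}

\end{document}
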